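# A short proof of strong time continuity for 2×2 conservation laws, without genuine nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talamini proved that bounded finite entropy solutions of strictly hyperbolic, genuinely nonlinear 2×2 systems are continuous in time with values in $L^1_{\rm loc}$. We give a short, self-contained proof, which also shows that genuine nonlinearity is unnecessary. The proof constructs two nonnegative entropies on opposite sides of a level line of a Riemann invariant. An explicit functional then shows that their densities cannot overlap in a weak limit in time.

## 1. The result

We consider

$$
u_t+f(u)_x=0,\qquad u:(0,\infty)\times\mathbb R\to\mathcal U\subset\mathbb R^2, \tag{1}
$$

in the setting of [T1, §2.1]. The flux $f$ is $C^2$, and $Df$ has real eigenvalues $\lambda_1<\lambda_2$. The Riemann invariants $(w,z)$ form a smooth diffeomorphism ($C^3$ is enough) from $\mathcal U$ onto a rectangle $W=[w_0,w_1]\times[z_0,z_1]$. We write $U$ for its inverse and identify functions on $\mathcal U$ with functions on $W$.

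The vectors $U_w,U_z$ are eigenvectors of $Df$ for $\lambda_1,\lambda_2$. Thus the equation $\nabla q=\nabla\eta\,Df$ defining an *entropy pair* $(\eta,q)$ reads

$$
q_w=\lambda_1\eta_w,\qquad q_z=\lambda_2\eta_z .
$$

A weak solution of (1) is a *finite entropy solution* if, for every $C^2$ entropy pair,

$$
\mu_\eta:=\eta(u)_t+q(u)_x
$$

is a measure with finite total variation on bounded subsets of $(0,\infty)\times\mathbb R$. No sign is imposed. As in the proof in [T1], finiteness is required up to $t=0$. Section 5 shows that this cannot be dropped, and that it is automatic for entropy solutions when a uniformly convex entropy exists.

**Theorem 1.** *Every finite entropy solution of (1) has a representative in $C^0([0,\infty);L^1_{\rm loc}(\mathbb R))$.*

### Previous results

For scalar laws, strong traces were obtained by Vasseur [V2] under a nondegeneracy condition, and strong initial traces by Panov [P1] without one. For systems, Vasseur [V1] proved time continuity for isentropic gas dynamics with $\gamma=3$, allowing vacuum.

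The best general result I know is Talamini's [T1, Theorem 1.1]. It is Theorem 1 under the additional assumption that both characteristic fields are genuinely nonlinear. Its proof uses:

- the kinetic formulation of Ancona, Marconi and Talamini [AMT];
- a Lagrangian representation obtained from Ambrosio's superposition principle;
- a Liouville theorem on the half-plane, which rests on an interaction estimate from [AMT];
- blow-ups at almost every point, whose convergence comes from compensated compactness;
- a final Young measure argument.

The later paper [T2] obtains strong traces on Lipschitz curves $x=\gamma(t)$. It also assumes genuine nonlinearity, and also uses blow-ups, a Lagrangian representation and a Liouville theorem.

### What is new

The proof below removes the first four ingredients in this list, together with the hypothesis of genuine nonlinearity. In their place are one contraction argument (Lemma 2) and two calculus identities (Lemma 3). Beyond basic analysis, the only result used is the existence of Young measures, stated in Section 4. We do not address the separate decay estimate in [T1] or the traces on curves in [T2].

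Several ideas have precedents. Entropies cut along a level line of a Riemann invariant are classical [S, PT], and the large parameter that makes ours positive is modelled on Lax's entropies [L]. The functional in Lemma 3 is an interaction functional of Glimm–Bony–Varadhan type (see [GP]), with distance measured by mass. The mass coordinate was used for one-dimensional continuity equations without sources by Panov [P2] and Gusev [G]. To my knowledge, Lemma 3 and its use here are new.

## 2. Positive one-sided entropies

**Lemma 2.** *For every $\xi\in(w_0,w_1)$ there are $C^2$ entropy pairs $(\eta^+,q^+)$ and $(\eta^-,q^-)$ such that*

$$
\eta^\pm>0\ \text{ where }\pm(w-\xi)>0,\qquad \eta^\pm=q^\pm=0\ \text{ elsewhere}.
$$

*The same holds with $z$ in place of $w$.*

**Proof.** By symmetry we treat only $w$. Put

$$
\alpha=\frac{\partial_z\lambda_1}{\lambda_2-\lambda_1},\qquad
\beta=-\frac{\partial_w\lambda_2}{\lambda_2-\lambda_1}.
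$$

Equating the mixed derivatives of $f\circ U$ gives $U_{wz}=\alpha U_w+\beta U_z$. Since $U$ is a $C^3$ diffeomorphism, $\alpha,\beta\in C^1(W)$.

Suppose $X,Y\in C^1(W)$ satisfy

$$
X_z=Y_w=\alpha X+\beta Y. \tag{2}
$$

Then also $(\lambda_1X)_z=(\lambda_2Y)_w$. Hence there is a $C^2$ entropy pair with $(\eta_w,\eta_z)=(X,Y)$ and $(q_w,q_z)=(\lambda_1X,\lambda_2Y)$.

We look for $X=(w-\xi)^nP$ and $Y=(w-\xi)^nQ$, with $n\ge3$ odd and $P>0$. Set $h(w,z)=\exp\int_{z_0}^z\alpha(w,\zeta)\,d\zeta$, and define bounded operators on $C^1(W)$ by

$$
SF=h\int_{z_0}^z\frac{\beta F}{h}(w,\zeta)\,d\zeta,\qquad
T_nF=(w-\xi)\int_0^1s^nF\big(\xi+s(w-\xi),z\big)\,ds .
$$

Note that $(w-\xi)^nT_nF=\int_\xi^w(y-\xi)^nF(y,z)\,dy$. Therefore (2) holds as soon as

$$
P=h+SQ,\qquad Q=T_n(\alpha P+\beta Q).
$$

Differentiating under the integral sign gives $\|T_n\|\le C/n$. For large $n$, the map $Q\mapsto T_n(\alpha h+\alpha SQ+\beta Q)$ is thus a contraction of $C^1(W)$, and its fixed point has norm $O(1/n)$. Since $\min_W h>0$, we get $P=h+O(1/n)>0$ on $W$ for large $n$.

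The functions $X,Y$ vanish together with their gradients on $\{w=\xi\}$. So they remain $C^1$ solutions of (2) when multiplied by the indicator of $\{\pm(w-\xi)>0\}$. Let $(\eta^\pm,q^\pm)$ be the corresponding entropy pairs, normalized to vanish on $\{\pm(w-\xi)\le0\}$. Because $n$ is odd,

$$
\eta^\pm(w,z)=\int_\xi^w(y-\xi)^nP(y,z)\,dy>0\qquad\text{if }\pm(w-\xi)>0. \qquad\blacksquare
$$

## 3. Disjoint densities do not mix

Let $I=(x_0,x_1)$ be a bounded interval. The symbol $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty$.

**Lemma 3.** *Let $a,b,A,B\in L^\infty((0,T)\times I)$ vanish for $x$ outside a compact subset of $I$. Assume that*

$$
a,b\ge0,\qquad ab=0,\qquad bA=aB\qquad\text{a.e.},
$$

*and that $\mu=a_t+A_x$ and $\nu=b_t+B_x$ are finite measures on $(0,T)\times I$.*

*Then there is a set $G\subset(0,T)$ of full measure with the following property. If $(t_j)\subset G$ is strictly monotone, $a(t_j)\rightharpoonup\bar a$ and $b(t_j)\rightharpoonup\bar b$, then $\bar a\bar b=0$ a.e.*

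The idea is to approximate the overlap $\int ab/(a+b)\,dx$ by weakly continuous functionals whose change in time is controlled by $\mu$ and $\nu$ alone.

**Proof.** *Step 1: the functional.* In this step $a,b$ are arbitrary nonnegative functions in $L^\infty(I)$. Put $\rho=a+b$. For $k>0$ and $g\in L^\infty(I)$, let

$$
Kg(x)=k\int_{x_0}^x g(y)\exp\Big(-k\int_y^x\rho\Big)\,dy .
$$

This is the solution of $(Kg)'+k\rho\,Kg=kg$ that vanishes at $x_0$. Integrating this equation over $I$, with $|g|$ in place of $g$, gives

$$
\int_I\rho\,|Kg|\le\int_I\rho\,K|g|\le\int_I|g|. \tag{3}
$$

Define

$$
v=Ka,\qquad \Phi_k(a,b)=\int_I bv\,dx .
$$

Since $0\le Ka\le K\rho=1-\exp(-k\int_{x_0}^x\rho)$, we have

$$
0\le v\le1,\qquad v_x=k(a-\rho v). \tag{4}
$$

We need two properties of $\Phi_k$.

**(i)** *For fixed $k$, if $0\le a_j\rightharpoonup a$ and $0\le b_j\rightharpoonup b$, then $\Phi_k(a_j,b_j)\to\Phi_k(a,b)$.*

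Indeed, the functions $\int_{x_0}^x\rho_j$ are equi-Lipschitz and converge pointwise, hence uniformly. The formula for $K$ gives $v_j\to v$ pointwise, and so in $L^1(I)$ because $0\le v_j\le1$. Thus $\int b_jv_j\to\int bv$.

**(ii)** *For fixed $a,b$, and with the convention $0/0=0$,*

$$
\lim_{k\to\infty}\Phi_k(a,b)=\int_I\frac{ab}{a+b}\,dx .
$$

Indeed, by (4), $a-\rho v=v_x/k$ is bounded in $L^\infty$ and tends to zero in distributions. So $\rho v\rightharpoonup a$. Now test against $b/\rho$, which takes values in $[0,1]$.

*Step 2: the time derivative.* Suppose that $a,b,A,B$ are smooth in $(t,x)$ and vanish near the ends of $I$, with $a,b\ge0$. In this step we do not assume $ab=0$ or $bA=aB$. Define $K$ and $v$ at each time as above, and put

$$
m=A+B,\qquad D=bA-aB,\qquad r=v_t+k(A-mv).
$$

Note that $D=\rho A-am=bm-\rho B$. From (4) and the definition of $r$,

$$
\rho v_t+mv_x=\rho r-kD,\qquad bv_t+Bv_x=br-k(1-v)D .
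$$

Differentiating (4) in $t$ gives $r_x=k\big[\mu-(\mu+\nu)v-(\rho v_t+mv_x)\big]$. We obtain the two identities

$$
r_x+k\rho r=k\big[(1-v)\mu-v\nu+kD\big], \tag{5}
$$

$$
(bv)_t+(Bv)_x=v\nu+br-k(1-v)D. \tag{6}
$$

Since $r$ vanishes at $x_0$, identity (5) says that $r=K[(1-v)\mu-v\nu+kD]$. By (3),

$$
\int_I b|r|\le\int_I\rho|r|\le\int_I\big(|\mu|+|\nu|+k|D|\big).
$$

Integrating (6) over $I$ now yields

$$
\Big|\frac{d}{dt}\Phi_k(a(t),b(t))\Big|\le2\int_I\big(|\mu|+|\nu|+k|D|\big)\,dx. \tag{7}
$$

*Step 3: mollification.* Return to the hypotheses of the lemma. Mollify $a,b,A,B$ in $(t,x)$ with a standard nonnegative kernel of radius $\varepsilon$. The mollified functions are uniformly bounded and converge a.e. as $\varepsilon\to0$. In particular,

$$
b^\varepsilon A^\varepsilon-a^\varepsilon B^\varepsilon\to bA-aB=0\qquad\text{boundedly a.e.}
$$

Let $G$ be the set of times $t$ at which, for a.e. $x$, we have $(a^\varepsilon,b^\varepsilon)\to(a,b)$ and $ab=0$. It has full measure by Fubini's theorem. Write $\sigma(J)=(|\mu|+|\nu|)(J\times I)$.

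Fix $k$, and fix $s<t$ in $G$. Apply (7) to the mollified functions and integrate over $[s,t]$. The source terms contribute at most $2\sigma([s-\varepsilon,t+\varepsilon])$. The term containing $D$ tends to zero as $\varepsilon\to0$. By (i),

$$
\big|\Phi_k(a(t),b(t))-\Phi_k(a(s),b(s))\big|\le2\sigma([s,t]). \tag{8}
$$

The right side does not depend on $k$.

*Step 4: conclusion.* Let $\bar t=\lim t_j\in[0,T]$. Let $J_i$ be the interval between $t_i$ and $\bar t$, with $t_i$ included and $\bar t$ excluded. Apply (8) to the times $t_i,t_j$ and let $j\to\infty$. By (i),

$$
\Phi_k(\bar a,\bar b)\le\Phi_k(a(t_i),b(t_i))+2\sigma(J_i).
$$

Now let $k\to\infty$. Since $a(t_i)b(t_i)=0$, property (ii) gives

$$
\int_I\frac{\bar a\bar b}{\bar a+\bar b}\,dx\le2\sigma(J_i).
$$

The intervals $J_i$ decrease to the empty set and $\sigma$ is finite, so $\sigma(J_i)\to0$. Hence $\bar a\bar b=0$ a.e. $\blacksquare$

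## 4. Proof of Theorem 1

We use the existence theorem for Young measures [Ta]: every sequence of measurable maps $u_j$ from $I$ into the compact set $\mathcal U$ has a subsequence, and probability measures $\pi_x$ on $\mathcal U$, such that

$$
g(u_j)\rightharpoonup\int g\,d\pi_x\qquad\text{for every }g\in C(\mathcal U).
$$

By (1), for each $\varphi\in C_c^1(\mathbb R)$ the function $t\mapsto\int u\varphi\,dx$ has a bounded distributional derivative. As $u$ is bounded, we may modify it on a null set of times so that $t\mapsto u(t)$ is weakly-$*$ continuous on $[0,\infty)$.

Fix $T,R>0$ and let $I=(-R-1,R+1)$. Choose $0\le\chi\in C_c^\infty(I)$ with $\chi=1$ on $[-R,R]$. For each rational $\xi\in(w_0,w_1)$, take the pairs from Lemma 2 and set

$$
(a,A)=\chi\,\big(\eta^+(u),q^+(u)\big),\qquad (b,B)=\chi\,\big(\eta^-(u),q^-(u)\big).
$$

At almost every point one of these two vectors vanishes, so $ab=bA=aB=0$. Their divergences $\chi\mu_{\eta^\pm}+\chi'q^\pm(u)$ are finite measures on $(0,T)\times I$. Hence Lemma 3 applies. Do the same for the rational levels of $z$. Intersecting countably many sets, we get a set $G\subset(0,T)$ of full measure that works for all these levels, and on which $u(t)$ takes values in $\mathcal U$.

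Let $\bar t\in[0,T]$, and let $t_j\to\bar t$ with $t_j\in G\setminus\{\bar t\}$. Pass to a strictly monotone subsequence along which $u(t_j)$ generates a Young measure $\pi_x$. By Lemma 3, for a.e. $x\in(-R,R)$ and every rational $\xi\in(w_0,w_1)$,

$$
\int\eta^+\,d\pi_x\cdot\int\eta^-\,d\pi_x=0,
\qquad\text{that is,}\qquad
\pi_x\{w>\xi\}\;\pi_x\{w<\xi\}=0 .
$$

The same holds for $z$. Any two distinct points of $\mathcal U$ are strictly separated by a rational level of $w$ or of $z$. So the support of $\pi_x$ is a single point, and weak continuity identifies this point as $u(\bar t,x)$.

Taking $g=|\cdot|^2$ gives convergence of the $L^2(-R,R)$ norms. Hence $u(t_j)\to u(\bar t)$ in $L^2(-R,R)$, and therefore in $L^1(-R,R)$. Since every such sequence $(t_j)$ has a subsequence with this property,

$$
\|u(t)-u(\bar t)\|_{L^1(-R,R)}\to0\qquad\text{as }t\to\bar t,\ t\in G .
$$

The left side is a lower semicontinuous function of $t$, by weak continuity of $u$, and $G$ is dense in $[0,T]$. So the restriction $t\in G$ can be dropped. As $\bar t$, $T$ and $R$ were arbitrary, the theorem is proved. $\blacksquare$

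## 5. Two remarks on the hypothesis

Neither remark is used in the proof.

**Entropy solutions are covered.** Suppose that there is a uniformly convex $C^2$ entropy $E$, and that $\mu_\eta\le0$ on $\{t>0\}$ for every convex entropy $\eta$. Test $\mu_\eta$ with $\theta(t)\chi(x)$, where $\theta$ rises from $0$ to $1$ arbitrarily close to $t=0$ and falls back to $0$ within $(T,T+1)$. For convex $\eta$ this gives

$$
|\mu_\eta|\big((0,T)\times[-R,R]\big)\le2\|\eta\|_\infty\|\chi\|_{L^1}+(T+1)\|q\|_\infty\|\chi'\|_{L^1}.
$$

As observed in [T1], every $C^2$ entropy is a difference $(\eta+\kappa E)-\kappa E$ of convex entropies when $\kappa$ is large. So $u$ is a finite entropy solution, and Theorem 1 applies.

**Finiteness up to $t=0$ is needed.** If the $\mu_\eta$ are finite only on compact subsets of the open half-plane, Theorem 1 still gives continuity on $(0,\infty)$, by translation in time. Continuity at $t=0$ can then fail, even under genuine nonlinearity.

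To see this, take $f(u)=(u_1^2/2,\,u_2^2/2)$ on $[-2,2]\times[3,4]$. In the coordinates $y_\pm=-\tfrac32t\pm2x$, tile $\{t>0\}$ by Whitney squares. On each square $[c_+,d_+]\times[c_-,d_-]$ put

$$
H=\min\Big\{y_+-c_+,\ \ y_--c_-,\ \ \tfrac14(d_+-y_+),\ \ \tfrac14(d_--y_-)\Big\}.
$$

The function $H$ vanishes on the boundary of every square. It is Lipschitz and locally piecewise affine, and $0\le H\le Ct$. Its gradient $(H_t,H_x)$ takes only the values $(-\tfrac32,\pm2)$ and $(\tfrac38,\pm\tfrac12)$, so $H_t+\tfrac12H_x^2=\tfrac12$.

Thus $u=(H_x,3)$ solves (1) and is locally $BV$ in $\{t>0\}$, so every $\mu_\eta$ is locally finite there. But $u_1(t)\rightharpoonup0$ as $t\downarrow0$, while $|u_1|\ge\tfrac12$ a.e.
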